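# Preservation of Projective Limits by Functors of Choice: A Reduction to Closed Sets

Claude

*Autonomous unpublished manuscript*

**Abstract.** Goubault-Larrecq showed, one functor at a time, that the standard functors of probabilistic, non-deterministic and mixed choice preserve certain projective limits of topological spaces. We give a short common proof. One application of Zorn's lemma shows that if compatible families of closed sets lift to the limit, then so do compatible families of arbitrary Scott-continuous functionals. The theorems on valuations, previsions and forks follow together, under weaker assumptions. We also derive the theorems on hyperspaces and powercones.

## 1. Introduction

The theorems of Prokhorov [Pr] and Bochner [Bo] give conditions under which a consistent family of measures comes from a measure on a projective limit. Goubault-Larrecq proved analogues for continuous valuations in [GL21], and for the other standard models of choice in [GL24]. The main result of [GL24] is a series of preservation theorems, one for each functor, in which three kinds of hypotheses recur. We prove its central part in the following form. Definitions come later, and $\bullet$ stands for nothing, "$\le1$" or "$1$".

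**Theorem 1.1.** *Let $(p_{ij}\colon X_j\to X_i)_{i\sqsubseteq j\in I}$ be a projective system of topological spaces that satisfies one of the following:*

- **(E)** *it is an ep-system;*
- **(P)** *the spaces $X_i$ are sober and the maps $p_{ij}$ are proper;*
- **(C)** *$I$ has a countable cofinal subset and the spaces $X_i$ are LCS-complete (for example, locally compact sober).*

*Then its limit is preserved by the valuation functors $\mathbf V_\bullet$ and $\mathbf V_b$, the Hoare functors $\mathcal H$ and $\mathcal H_0$, the $\mathbf A$-valuation functor, and the functors $\mathbb P^\bullet_{\mathtt{DP}}$, $\mathbb P^\bullet_{\mathtt{AP}}$, $\mathbb P^\bullet_{\mathtt{ADP}}$ of superlinear previsions, sublinear previsions and forks.*

This contains Theorems 4.3, 7.5 and 13.8 and Corollary 14.3 of [GL24], without their assumptions of consonance, boundedness, compactness or local compactness. We then prove the remaining theorems of the series:

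| Functors | In [GL24] | Here |
|---|---|---|
| Forks, given previsions | Theorem 14.2 | Lemma 5.1 |
| Smyth hyperspace, quasi-lenses, $\mathbf A$-valuations, lenses | Theorems 6.4, 8.8, 9.11 | Theorems 5.2, 6.1 |
| Superlinear previsions and Smyth powercone, given valuations | Theorem 11.4, Corollary 11.5 | Theorem 7.1 |
| Hoare and Plotkin powercones | Theorems 13.5, 15.4 | Theorems 7.5, 7.7 |

One case of Corollary 9.12 of [GL24] needs an additional countability assumption; see Example 6.2.

In [GL24], the case of closed sets is deduced from the extension theorems for valuations of [GL21]. Sublinear previsions are then represented as closed convex sets of valuations. That requires showing that $\mathbf V_\bullet$ preserves local compactness and proper maps, and that the relevant limits are consonant. We go the other way: we treat closed sets directly, and deduce all functionals from them through Lemma 3.3. None of the results just listed is needed, and the proof of Theorem 1.1 uses only elementary topology and Zorn's lemma.

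Several ingredients are known. The embedding argument and the transfer of algebraic laws to the limit come from [GL21, Section 3] and [GL24]. Lemma 2.1 is a form of Steenrod's theorem, and we adapt the proof that Fujiwara and Kato credit to Gabber [FK, Theorem 2.2.20]. Its use on nested compact sets follows [GL21]. Our condition on closed sets is modeled on Bourbaki's Mittag-Leffler theorem [Bk]; for decreasing sequences of open subspaces, see [KLY, Lemma 2.4]. Equation (3) below is the usual description of the opens of a projective limit of locales [JT]. Our contribution is the reduction to closed sets.

**Outline.** Section 2 contains preliminaries. Section 3 reduces functionals to closed sets, Section 4 deals with closed sets, and Section 5 completes the proof of Theorem 1.1. The other hyperspaces are treated in Section 6 and the powercones in Section 7. Section 8 concludes.

## 2. Preliminaries

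Spaces carry their specialization preorder $\le$, and $\mathcal OY$ is the lattice of open subsets of $Y$. *Saturated* means upwards-closed, and compactness includes no separation axiom. A space is *sober* if every irreducible closed set is ${\downarrow}y$ for a unique point $y$. Closed subspaces and saturated subspaces of sober spaces are sober, since they contain the generic point of the closure of each of their irreducible subsets. A space is *locally compact* if every point has a base of compact saturated neighborhoods. It is *LCS-complete* if it embeds as a $G_\delta$ subset of a locally compact sober space.

A continuous map $p$ is *proper* if ${\downarrow}p[C]$ is closed for every closed set $C$ and $p^{-1}({\uparrow}y)$ is compact for every point $y$. This agrees with the definition in [GL24], by [G+, Lemma VI-6.21].

We fix a projective system $(p_{ij}\colon X_j\to X_i)$ over a directed preorder $(I,\sqsubseteq)$, with limit $X\subseteq\prod_iX_i$ and projections $p_i$. It is an *ep-system* if there are continuous maps $e_{ij}\colon X_i\to X_j$ with $e_{ii}=\mathrm{id}$, $e_{jk}e_{ij}=e_{ik}$, $p_{ij}e_{ij}=\mathrm{id}$ and $e_{ij}p_{ij}\le\mathrm{id}$.

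A *subsystem* is a family of sets $A_i\subseteq X_i$ with $p_{ij}[A_j]\subseteq A_i$. We put $\lim A_i=\bigcap_ip_i^{-1}(A_i)$. Passing to a cofinal set of indices, such as $\{j\mid j\sqsupseteq i\}$, changes neither $X$ nor these limits.

The sets $p_i^{-1}(V)$ with $V\in\mathcal OX_i$ form a base of $X$. For $U\in\mathcal OX$, let $U_i$ be the largest open subset of $X_i$ with $p_i^{-1}(U_i)\subseteq U$. Then $p_{ij}^{-1}(U_i)\subseteq U_j$, and we have a directed union
$$U=\bigcup_ip_i^{-1}(U_i).\tag{1}$$

**Lemma 2.1 (Steenrod's theorem).** *Let every $X_i$ be sober. Let $(Q_i)$ be a subsystem of compact saturated sets, and $Q=\lim Q_i$.*

1. *If $(C_i)$ is a subsystem of closed sets and each $C_i$ meets $Q_i$, then $\lim C_i$ meets $Q$.*
2. *$Q$ is compact saturated.*
3. *If $Q_i={\uparrow}p_{ij}[Q_j]$ for all $i\sqsubseteq j$, then $Q_i={\uparrow}p_i[Q]$ for all $i$.*

*Proof.* 1. By compactness and Zorn's lemma, there is a minimal subsystem of closed sets $D_i\subseteq C_i$ such that each $D_i$ meets $Q_i$. Let $U$ be an open set that meets $D_i$. Removing $p_{ij}^{-1}(U)$ from $D_j$ for every $j\sqsupseteq i$ gives a strictly smaller subsystem of closed sets. Hence, for some $j\sqsupseteq i$ and then for all larger $j$,
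$$\emptyset\ne p_{ij}[D_j\cap Q_j]\subseteq U\cap D_i.$$
Applying this to two open sets shows that $D_i$ is irreducible. So $D_i={\downarrow}x_i$, and $x_i\in Q_i$ because $Q_i$ is saturated. The display also shows that, for $k\sqsupseteq i$, every open neighborhood of $x_i$ meets $p_{ik}[D_k]$. Thus $x_i\le p_{ik}(x_k)$, and equality holds because $p_{ik}(x_k)\in D_i$. The tuple $(x_i)$ is the required point.

2. Cover $Q$ by basic open sets $p_{i_a}^{-1}(V_a)$. Let $C_j$ be the complement of $\bigcup_{a:\,i_a\sqsubseteq j}p_{i_aj}^{-1}(V_a)$. By item 1, some $C_j$ misses $Q_j$. A finite subcover of $Q_j$ then yields one of $Q$. Saturation is clear.

3. For $y\in Q_i$, apply item 1 to $C_j=p_{ij}^{-1}({\downarrow}y)$, $j\sqsupseteq i$. ∎

With identity maps as bonding maps, we obtain a familiar special case. In a sober space, the intersection of a decreasing sequence of compact saturated sets is compact saturated, and it meets every closed set that meets all the terms.

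Let $\mathcal LY$ be the set of lower semicontinuous maps $Y\to[0,\infty]$, ordered pointwise. It is closed under pointwise suprema. We use the convention $0\cdot\infty=0$. For a continuous map $p\colon Y\to Z$ and $h\in\mathcal LY$, let $p_*h$ be the largest $g\in\mathcal LZ$ with $g\circ p\le h$. Thus
$$g\le p_*h\iff g\circ p\le h,\qquad (q\circ p)_*=q_*p_*.$$

A family of maps $h_i\in\mathcal LX_i$ is *ascending* if $h_i\circ p_{ij}\le h_j$ for all $i\sqsubseteq j$. We then write $h_\infty$ for the directed supremum $\sup_ih_i\circ p_i$. For every $h\in\mathcal LX$, the family $(p_{i*}h)$ is ascending and
$$h=\sup_i\,(p_{i*}h)\circ p_i.\tag{2}$$
Indeed, if $0\le t<h(x)$, then $h>t$ on a basic neighborhood $p_i^{-1}(V)$ of $x$, so $t\chi_V\le p_{i*}h$.

## 3. The general setting

Let $T$ be an endofunctor on topological spaces. A family of points $t_i\in TX_i$ is *compatible* if $Tp_{ij}(t_j)=t_i$ for all $i\sqsubseteq j$. The *marginals* of $t\in TX$ are the points $Tp_i(t)$, and the *comparison map* $TX\to\lim TX_i$ sends $t$ to its marginals. The functor *preserves the limit* if that map is a homeomorphism.

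**Lemma 3.1.** *Suppose that every $TY$ is $T_0$ and has a subbase of sets $B^r_Y(u)$, where $r$ ranges over a fixed set and $u$ over $\mathcal LY$ (resp., $\mathcal OY$). Suppose that $B_Y^r$ turns directed suprema into unions, and that for every continuous $f\colon Y\to Z$ the set $(Tf)^{-1}(B^r_Z(u))$ equals $B^r_Y(u\circ f)$ (resp., $B^r_Y(f^{-1}(u))$). Then the comparison map is an embedding.*

*Proof.* By (2), $B^r_X(h)=\bigcup_i(Tp_i)^{-1}(B^r_{X_i}(p_{i*}h))$. For open sets, use (1) instead. So the comparison map induces the topology of $TX$, and it is injective because $TX$ is $T_0$. ∎

The lemma applies to all the subbases $[h>r]$, $[U>r]$, $\Diamond U$ and $\Box U$ used below. It therefore only remains to show, in each case, that compatible families are families of marginals.

The *Hoare hyperspace* $\mathcal H_0Y$ consists of the closed subsets of $Y$, and $\mathcal HY$ of the non-empty ones. The subbasic open sets are $\Diamond U=\{C\mid C\cap U\ne\emptyset\}$, and $f$ acts by $C\mapsto cl(f[C])$.

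**Definition 3.2.** The system has *dense lifting* if, whenever closed sets $C_i\subseteq X_i$ satisfy $C_i=cl(p_{ij}[C_j])$ for all $i\sqsubseteq j$, the set $p_i[\lim C_j]$ is dense in $C_i$ for every $i$.

Any closed set with marginals $C_i$ lies in $\lim C_i$, and the sets $C_i$ are either all empty or all non-empty. Hence dense lifting says exactly that $\mathcal H_0$, or equivalently $\mathcal H$, preserves the limit.

A *functional* on $Y$ is a map $F\colon\mathcal LY\to[0,\infty]$ that is Scott-continuous, meaning that it is monotonic and preserves directed suprema. Functionals form a space $KY$, with subbasic open sets $[h>r]=\{F\mid F(h)>r\}$. A continuous map $f$ acts by $f[F](h)=F(h\circ f)$.

The following lemma is the heart of the paper.

**Lemma 3.3.** *Assume dense lifting. Let $(F_j)$ be a compatible family of functionals and $(h_j)$ an ascending family. If $g\in\mathcal LX_i$ and $g\circ p_i\le h_\infty$, then $F_i(g)\le\sup_jF_j(h_j)$.*

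*Proof.* Let $r=\sup_jF_j(h_j)$. Consider the ascending families $(m_j)$ such that $m_j\ge h_j$ and $F_j(m_j)\le r$ for all $j$. By Scott-continuity, they are closed under suprema of non-empty chains. By Zorn's lemma there is a maximal one, $(m_j)$. It suffices to show that $g\le m_i$.

We first claim that
$$m_j=p_{jk*}m_k\qquad\text{for all }j\sqsubseteq k.\tag{3}$$
Put $m'_j=\sup_{k\sqsupseteq j}p_{jk*}m_k$, so that $m_j'\ge m_j$. The supremum is directed, since $m_k\le p_{kl*}m_l$ for $k\sqsubseteq l$. By compatibility,
$$F_j(p_{jk*}m_k)=F_k\big((p_{jk*}m_k)\circ p_{jk}\big)\le F_k(m_k)\le r,$$
so $F_j(m'_j)\le r$. The family $(m'_j)$ is ascending, since $(p_{jl*}m_l)\circ p_{jk}\le p_{kl*}m_l$ for $j\sqsubseteq k\sqsubseteq l$. By maximality $m'_j=m_j$ for all $j$, which proves (3).

Now fix a real number $t>0$ and let $C_j=cl(\{m_j<t\})$. An open set $U$ misses $C_j$ if and only if $t\chi_U\le m_j$. By (3), this is equivalent to $t\chi_U\circ p_{jk}\le m_k$, which says that $p_{jk}^{-1}(U)$ misses $C_k$. Therefore $C_j=cl(p_{jk}[C_k])$.

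By lower semicontinuity, $m_j\le t$ on $C_j$. So every $x\in\lim C_j$ satisfies
$$g(x_i)\le h_\infty(x)\le\sup_jm_j(x_j)\le t.$$
By dense lifting, the closed set $\{g\le t\}$ contains $C_i$. Thus $m_i(y)<t$ implies $g(y)\le t$. Since $t$ is arbitrary, $g\le m_i$. ∎

**Theorem 3.4.** *If the system has dense lifting, then $K$ preserves its limit.*

*Proof.* Given compatible functionals $F_i$, define a monotonic map by $F(h)=\sup_iF_i(p_{i*}h)$. For every ascending family $(h_i)$,
$$F(h_\infty)=\sup_iF_i(h_i).\tag{4}$$
Here $\ge$ holds because $h_i\le p_{i*}h_\infty$, and $\le$ is Lemma 3.3 with $g=p_{i*}h_\infty$.

Let $(h^a)_a$ be a directed family in $\mathcal LX$. Applying (2) and (4) to $h_i=\sup_ap_{i*}h^a$ gives
$$F(\sup_ah^a)=\sup_i\sup_aF_i(p_{i*}h^a)=\sup_aF(h^a).$$
So $F$ is a functional. For $g\in\mathcal LX_i$, apply (4) to the family given by $h_j=g\circ p_{ij}$ for $j\sqsupseteq i$ and $h_j=0$ otherwise. This gives $F(g\circ p_i)=F_i(g)$. ∎

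## 4. Closed sets

**Theorem 4.1.** *Each of* (E), (P) *and* (C) *implies dense lifting.*

*Proof.* Let $(C_j)$ be as in Definition 3.2, let $C=\lim C_j$, and fix $i$.

(E) Let $y\in C_i$. For $j\sqsupseteq i$ we have $e_{ij}(y)\in cl(e_{ij}p_{ij}[C_j])\subseteq C_j$, since closed sets are downwards-closed. As $p_{jk}e_{ik}=e_{ij}$, these points form an element $x$ of $C$ with $x_i=y$.

(P) Let $y\in C_i$. For $j\sqsupseteq i$, the set ${\downarrow}p_{ij}[C_j]$ is closed, hence equal to $C_i$. So the compact saturated set $p_{ij}^{-1}({\uparrow}y)$ meets $C_j$. Lemma 2.1 gives $x\in C$ with $y\le x_i$, whence $y\in cl(p_i[C])$.

(C) Passing to a cofinal sequence that starts at $i$, we may assume that $I=\mathbb N$ and $i=0$. Write $X_k=\bigcap_nW_{kn}$, where $(W_{kn})_n$ is a decreasing sequence of open subsets of a locally compact sober space $Y_k$. Being saturated in $Y_k$, the space $X_k$ is sober.

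Let $U\in\mathcal OX_0$ meet $C_0$. By induction on $n$, we choose a point $y_n\in C_n$ and, for each $k\le n$, a compact saturated neighborhood $Q_{kn}$ of $p_{kn}(y_n)$ in $Y_k$, such that:

- $Q_{kn}\subseteq W_{kn}$, and $Q_{kn}\subseteq Q_{k,n-1}$ if $k<n$;
- $Q_{0n}\cap X_0\subseteq U$, and $p_{k-1,k}[Q_{kn}\cap X_k]\subseteq Q_{k-1,n}$ if $k\ge1$.

Take $y_0\in U\cap C_0$. For $n\ge1$, the set $\bigcap_{k<n}p_{k,n-1}^{-1}(X_k\cap\operatorname{int}Q_{k,n-1})$ is an open neighborhood of $y_{n-1}$. It therefore contains $p_{n-1,n}(y_n)$ for some $y_n\in C_n$. Once $y_n$ is fixed, we choose $Q_{0n},\dots,Q_{nn}$ in that order. Each requirement only confines $Q_{kn}$ to some neighborhood of $p_{kn}(y_n)$, so local compactness allows the choice.

The set $Q_k=\bigcap_{n\ge k}Q_{kn}$ lies in $X_k$. By the special case of Lemma 2.1, it is compact saturated and meets the closure of $C_k$ in $Y_k$. Hence it meets $C_k$. The sets $Q_k$ form a subsystem with $Q_0\subseteq U$, so Lemma 2.1 gives $x\in C$ with $x_0\in U$. ∎

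## 5. Previsions, forks and valuations

A *prevision* is a functional such that $F(ah)=aF(h)$ for all real $a\ge0$. It is *sublinear*, *superlinear* or *linear* if $F(h+h')$ is always at most, at least, or equal to $F(h)+F(h')$. It is *subnormalized* if $F(\mathbf 1+h)\le1+F(h)$ for all $h$, and *normalized* if equality always holds. These two conditions correspond to the values "$\le1$" and "$1$" of $\bullet$.

A *fork* is a pair of a superlinear prevision $F^-$ and a sublinear prevision $F^+$ such that, for all $h,h'$,
$$F^-(h+h')\le F^-(h)+F^+(h')\le F^+(h+h').$$
It is (sub)normalized if both components are. Previsions are topologized as subspaces of $KY$, and forks as subspaces of $KY\times KY$.

**Lemma 5.1.** *In any projective system, a functional on $X$, or a pair of functionals, has any one of the above properties as soon as all its marginals do.*

*Proof.* By Scott-continuity, (4) holds for every functional $F$ and its marginals $F_i$, and $F_i(h_i)$ increases with $i$. Given $h,h'\in\mathcal LX$, put $h_i=p_{i*}h$ and $h_i'=p_{i*}h'$. The families $(ah_i)$, $(h_i+h_i')$ and $(\mathbf 1+h_i)$ are ascending, and by (2) their suprema on $X$ are $ah$, $h+h'$ and $\mathbf 1+h$. Write the required equality or inequality at index $i$ for $h_i$ and $h_i'$, and take directed suprema. These commute with sums and scalar multiples. ∎

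In particular, $\mathbb P^\bullet_{\mathtt{ADP}}$ preserves every limit that both $\mathbb P^\bullet_{\mathtt{DP}}$ and $\mathbb P^\bullet_{\mathtt{AP}}$ preserve.

A *continuous valuation* is a Scott-continuous map $\nu\colon\mathcal OY\to[0,\infty]$ with $\nu(\emptyset)=0$ and $\nu(U)+\nu(V)=\nu(U\cup V)+\nu(U\cap V)$. These form $\mathbf VY$. The conditions $\nu(Y)<\infty$, $\nu(Y)\le1$ and $\nu(Y)=1$ define $\mathbf V_bY$, $\mathbf V_{\le1}Y$ and $\mathbf V_1Y$.

An *$\mathbf A$-valuation* is a Scott-continuous map $\nu\colon\mathcal OY\to\{0,\frac12,1\}$ with $\nu(\emptyset)=0$ and $\nu(Y)=1$, such that $\nu(U)=0$ implies $\nu(U\cup V)=\nu(V)$, and $\nu(V)=1$ implies $\nu(U\cap V)=\nu(U)$. For both notions, the subbasic open sets are $[U>r]=\{\nu\mid\nu(U)>r\}$, and $f$ acts by $\nu\mapsto\nu\circ f^{-1}$.

**Theorem 5.2.** *If the system has dense lifting, then all the functors of Theorem 1.1 preserve its limit.*

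*Proof.* We have dealt with $\mathcal H$ and $\mathcal H_0$. For previsions and forks, combine Theorem 3.4 and Lemma 5.1.

Let $(\nu_i)$ be a compatible family of continuous valuations or of $\mathbf A$-valuations. The functionals $F_i(h)=\nu_i(\{h>0\})$ are compatible, so they are the marginals of a functional $F$. Then $\nu(U)=F(\chi_U)$ is Scott-continuous and has marginals $\nu_i$. In particular, $\nu(\emptyset)=0$ and $\nu(X)=\nu_i(X_i)$. By (1),
$$\nu(U)=\sup_i\nu_i(U_i),\qquad\nu(U\cup V)=\sup_i\nu_i(U_i\cup V_i),\qquad\nu(U\cap V)=\sup_i\nu_i(U_i\cap V_i),$$
where the terms increase with $i$. The modular law therefore passes to $\nu$. For $\mathbf A$-valuations, $\nu$ takes its values in $\{0,\frac12,1\}$. Moreover, $\nu(U)=0$ forces $\nu_i(U_i)=0$ for all $i$, and $\nu(V)=1$ forces $\nu_i(V_i)=1$ for all large $i$. So the two implications pass to $\nu$ as well. ∎

**Theorem 1.1 follows from Theorems 4.1 and 5.2.**

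Nothing was lost in the reduction to closed sets:

**Proposition 5.3.** *If one of $\mathbf V$, $\mathbb P_{\mathtt{DP}}$, $\mathbb P_{\mathtt{ADP}}$ or $\mathbb P^\bullet_{\mathtt{AP}}$ preserves the limit, then the system has dense lifting.*

*Proof.* Let $(C_i)$ be a compatible family of non-empty closed sets, and $C=\lim C_i$. The functionals $F_i(h)=a\cdot\sup_{C_i}h$ are compatible. For $a=1$ they are normalized sublinear previsions. For $a=\infty$ they are linear previsions, so $(F_i,F_i)$ is a fork and $\nu_i(U)=F_i(\chi_U)$ is a continuous valuation. (These valuations are the ones used in [GL24, Section 7].)

In every case the assumption yields a functional $F$ with marginals $F_i$; for $\mathbf V$, take $F(h)=\nu(\{h>0\})$. Equation (4) with $h_i=\chi_{X_i\smallsetminus C_i}$ gives $F(\chi_{X\smallsetminus C})=0$. If an open set $U$ meets $C_i$, then $F(\chi_U\circ p_i)>0$, so $p_i^{-1}(U)$ meets $C$. ∎

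## 6. The Smyth hyperspace, quasi-lenses and lenses

The *Smyth hyperspace* $\mathcal Q_0Y$ consists of the compact saturated subsets of $Y$, and $\mathcal QY$ of the non-empty ones. The basic open sets are $\Box U=\{Q\mid Q\subseteq U\}$, and $f$ acts by $Q\mapsto{\uparrow}f[Q]$.

The *quasi-lenses* form the subspace of $\mathcal QY\times\mathcal HY$ of pairs $(Q,C)$ such that $Q\subseteq{\uparrow}(Q\cap C)$, and $C\subseteq cl(U\cap C)$ for every open $U\supseteq Q$.

A *lens* is a non-empty intersection $L$ of a compact saturated set and a closed set. It satisfies $L={\uparrow}L\cap cl(L)$. Lenses form a space $\mathcal P\ell\,Y$ with subbasic open sets $\Box U$ and $\Diamond U$. A map $f$ sends $L$ to ${\uparrow}f[L]\cap cl(f[L])$, which has the same upward closure and the same closure as $f[L]$.

**Theorem 6.1.** *Let every $X_i$ be sober.*

1. *$\mathcal Q$ and $\mathcal Q_0$ preserve the limit.*
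2. *If $\mathcal H$ preserves the limit, so does the quasi-lens functor.*
3. *If moreover $C=cl(Q\cap C)$ for every quasi-lens $(Q,C)$ on $X$, so does $\mathcal P\ell$.*

*Proof.* 1. This is Lemma 2.1, items 2 and 3.

2. Given compatible quasi-lenses $(Q_i,C_i)$, put $Q=\lim Q_i$ and $C=\lim C_i$. These have the right marginals, by item 1 and dense lifting. For $x\in Q$, Lemma 2.1 applied to the closed sets $C_i\cap{\downarrow}x_i$ gives a point of $Q\cap C$ below $x$.

Let $U\supseteq Q$ be open, and let $V$ be an open set meeting $C$. By (1), for large $i$ we have $Q_i\subseteq U_i$ and $V_i$ meets $C_i$. Then $U_i\cap V_i$ meets $C_i$, hence meets $p_i[C]$. So $V$ meets $U\cap C$, and $(Q,C)$ is a quasi-lens.

3. Compatible lenses $L_i$ give compatible quasi-lenses $({\uparrow}L_i,cl(L_i))$. Lift them to $(Q,C)$ and put $L=Q\cap C$. Then ${\uparrow}L=Q$ and $cl(L)=C$, so $L$ has marginals $L_i$. ∎

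A space is *weakly Hausdorff* if, for all compact saturated $Q,Q'$, every open neighborhood of $Q\cap Q'$ contains $U\cap V$ for some open $U\supseteq Q$ and $V\supseteq Q'$. It is *coherent* if $Q\cap Q'$ is always compact. The *locally strongly sober* spaces are the sober, coherent, weakly Hausdorff spaces [GL23, Theorem 3.5]. The hypothesis of item 3 holds in two situations.

- *Every $X_i$ is locally strongly sober.* Then so is $X$ [GL24b, Theorem 5.1]. Let $x\in C$. If $Q\cap{\uparrow}x$ missed $C$, there would be open sets $U\supseteq Q$ and $V\ni x$ with $U\cap V\cap C=\emptyset$. This contradicts $x\in cl(U\cap C)$, so $x\in{\downarrow}(Q\cap C)$.
- *Every $X_i$ is quasi-Polish and $I$ has a countable cofinal subset.* Then $X$ is quasi-Polish [GL21, Proposition 9.5], so it is second-countable and its closed subspaces are Baire [dB]. By second countability, $Q$ is a countable intersection of open sets. Each has dense trace on $C$, so $Q\cap C$ is dense in $C$.

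Together with Theorem 4.1, this gives Corollary 9.12 of [GL24], except for quasi-Polish spaces with proper maps and no countability assumption. That case fails.

**Example 6.2.** Give $\{0,1\}$ the Sierpiński topology, with $\{1\}$ open. For finite $S\subseteq[0,1]$, let $X_S$ be $[0,1]\times\{0,1\}$ with the product topology refined by making the points of $S\times\{1\}$ closed. Each $X_S$ is second-countable, locally compact and sober, hence quasi-Polish [dB, Theorem 44].

For $S\subseteq S'$, the identity map $X_{S'}\to X_S$ is proper. Indeed, the sets ${\uparrow}y$ are finite, and a closed subset of $X_{S'}$ is the union of a closed subset of $X_S$ and a finite set.

Let $B=[0,1]\times\{0\}$. Its upward closure in $X_S$ is $L_S=X_S\smallsetminus(S\times\{1\})$, which is compact saturated and dense. So $(L_S)$ is a compatible family of lenses. A lens with these marginals would lie in $\bigcap_SL_S=B$. But $B$ is closed in $X_\emptyset$, so its marginal there could not be $L_\emptyset=X_\emptyset$.

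## 7. Powercones

The functors $\mathcal Q^{cvx}\mathbf V_\bullet$, $\mathcal H^{cvx}\mathbf V_\bullet$ and $\mathcal P\ell^{cvx}\mathbf V_\bullet$ are obtained by keeping only the convex sets of valuations. We use four published facts, each about a single space $Y$.

- **(F1)** Integration identifies $\mathbf VY$, naturally and homeomorphically, with the space of linear previsions, and this space is sober [Ti, Satz 4.16 and 5.4]. Hence every $\mathbf V_\bullet Y$ is sober.
- **(F2)** If a superlinear prevision lies below a sublinear one, some linear prevision lies between them. This is the sandwich theorem [Ke, Theorem 8.2], applied to $\mathcal LY$ with its Scott topology.
- **(F3)** Taking pointwise minima is a homeomorphism $\mathcal Q^{cvx}\mathbf V_\bullet Y\to\mathbb P^\bullet_{\mathtt{DP}}Y$, with inverse $F\mapsto\{G\in\mathbf V_\bullet Y\mid G\ge F\}$ [GL17, Theorem 4.15].
- **(F4)** If $Y$ is $\odot$-consonant, the Scott topology of $\mathcal LY$ is generated by the sets $[Q>r]=\{h\mid h>r\text{ on }Q\}$, with $Q$ compact saturated and $r\ge0$ [BGJL, Proposition 13.4]. We use $\odot$-consonance only through this property.

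Whenever $\mathbf V_\bullet$ preserves the limit, Lemma 3.1 applied to the system $(\mathbf V_\bullet X_i)$ shows that the three comparison maps are embeddings. Our first argument is essentially that of [GL24].

**Theorem 7.1.** *The functors $\mathbf V_\bullet$, $\mathcal Q^{cvx}\mathbf V_\bullet$ and $\mathbb P^\bullet_{\mathtt{DP}}$ preserve the same projective limits.*

*Proof.* Minima are unchanged by upward closure, so (F3) is a natural homeomorphism between the last two functors. If $\mathbf V_\bullet$ preserves the limit, apply Lemma 2.1 to the sober spaces $\mathbf V_\bullet X_i$, noting that a limit of convex sets is convex. Conversely, if $\mathbb P^\bullet_{\mathtt{DP}}$ preserves it, compatible linear previsions are the marginals of a prevision, which is linear by Lemma 5.1. ∎

For non-empty $A\subseteq\mathbf V_\bullet Y$, the pointwise supremum $\sup A$ lies in $\mathbb P^\bullet_{\mathtt{AP}}Y$ and equals $\sup cl(A)$. The next lemma is a standard separation argument.

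**Lemma 7.2.** *If $A$ is non-empty and convex, then $cl(A)=\{G\in\mathbf V_\bullet Y\mid G\le\sup A\}$.*

*Proof.* The right-hand side is closed and contains $A$. If $G\notin cl(A)$, then after rescaling, $G$ has a neighborhood $\bigcap_{k=1}^n[h_k>1]$ that misses $A$. The convex set
$$B=\{v\in\mathbb R^n\mid\text{for some }G'\in A,\ v_k\le G'(h_k)\text{ for all }k\}$$
misses $(1,\infty)^n$. Separation in $\mathbb R^n$ gives numbers $a_k\ge0$ with sum $1$ such that $\sum_k a_kv_k\le1$ on $B$. For $h=\sum_k a_kh_k$ we obtain $(\sup A)(h)\le1<G(h)$. ∎

Let **(C′)** be condition (C) with all $X_i$ locally compact sober. In the next two lemmas we assume (E), (P) or (C′). We fix compatible sublinear previsions $F_j^+$, and let $F^+$ be the sublinear prevision on $X$ with these marginals. A *minorant* is a family of superlinear previsions $M_j\le F_j^+$, over a cofinal set of indices, such that $M_j\le p_{jk}[M_k]$ for $j\sqsubseteq k$.

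**Lemma 7.3.** *For every minorant $(M_j)$, there is a linear prevision $G\le F^+$ such that $M_j\le p_j[G]$ for all $j$.*

*Proof.* The directed suprema $M_j'=\sup_{k\sqsupseteq j}p_{jk}[M_k]$ are compatible superlinear previsions with $M_j\le M_j'\le F_j^+$. By Theorem 1.1 they are the marginals of a superlinear prevision $M'$. By (4), $M'\le F^+$. Apply (F2). ∎

**Lemma 7.4.** *Let $G_0\le F_i^+$ be a linear prevision on $X_i$, and suppose $G_0(g)>1$. There is a minorant with $M_i(g)>1$. Under* (E) *or* (P)*, one can take $M_i=G_0$.*

*Proof.* Under (E) or (P), $p_*$ is Scott-continuous for every bonding map $p$. For a projection with embedding $e$, this is because $p_*h=h\circ e$. For a proper map, put
$$\tilde h(y)=\min\{h(x)\mid x\in p^{-1}({\uparrow}y)\},\qquad\min\emptyset=\infty.$$
The set $\{\tilde h\le t\}={\downarrow}p[\{h\le t\}]$ is closed, so $\tilde h$ is lower semicontinuous. It is the largest monotonic map whose composite with $p$ is below $h$. Hence $\tilde h=p_*h$, and minima over compact sets are Scott-continuous in $h$.

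Put $M_j=G_0\circ p_{ij*}$ for $j\sqsupseteq i$. Then $M_j(h)\le F_i^+(p_{ij*}h)\le F_j^+(h)$, and in particular $M_j(0)=0$. Since $p_{ij*}$ is superadditive and commutes with positive scalars, $M_j$ is a superlinear prevision. Finally, $p_{ij*}h\le p_{ik*}(h\circ p_{jk})$, so $(M_j)$ is a minorant.

Under (C′), we may assume that $I=\mathbb N$ and $i=0$. Put $g_0=g$, and suppose given $g_n$ with $F_n^+(g_n)>1$. By local compactness, $g_n$ is the directed supremum of the finite maxima $\max_ar_a\chi_{\operatorname{int}Q_a}$, where each $Q_a$ is non-empty compact saturated and $0<r_a<\min_{Q_a}g_n$. Choose one of them, $g_n'$, with $F_n^+(g_n')>1$. Set
$$M_n(h)=\min_a\ r_a^{-1}\min_{Q_a}h,\qquad g_{n+1}=g_n'\circ p_{n,n+1}.$$
Then $F_{n+1}^+(g_{n+1})>1$, and $M_n$ is a superlinear prevision with $M_n(g_n)>1$. For real $t$ with $0\le t\le M_n(h)$, we have $tg_n'\le h$. Hence $t\le F_n^+(h)$ and $t\le M_{n+1}(h\circ p_{n,n+1})$. So $(M_n)$ is a minorant. ∎

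**Theorem 7.5.** *$\mathcal H^{cvx}\mathbf V_\bullet$ preserves the limit under* (E) *and under* (P)*. It also does so under* (C′)*, provided the spaces $X_i$ are compact when $\bullet$ is "$1$".*

*Proof.* Let $(A_j)$ be a compatible family. The previsions $F_j^+=\sup A_j$ are compatible. The set $A=\{G\in\mathbf V_\bullet X\mid G\le F^+\}$ is closed and convex. We claim that
$$F_i^+(g)>1\quad\Longrightarrow\quad G(g\circ p_i)>1\text{ for some }G\in A.\tag{5}$$
Granting this, $A$ is non-empty: take $g=2$ if $\bullet$ is "$1$", and note that $0\in A$ otherwise. By homogeneity $\sup\mathbf Vp_i[A]=F_i^+$, so $cl(\mathbf Vp_i[A])=A_i$ by Lemma 7.2.

To prove (5), pick $G_0\in A_i$ with $G_0(g)>1$. Lemmas 7.4 and 7.3 give a linear prevision $G\le F^+$ with $G(g\circ p_i)>1$. This suffices unless $\bullet$ is "$1$". In that case $G(\mathbf 1)\le1$, and under (E) or (P) we also have $G(\mathbf 1)\ge G_0(\mathbf 1)=1$.

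Under (C′), $X$ is compact by Lemma 2.1, and non-empty because $G\ne0$. So
$$N(h)=G(h)+(1-G(\mathbf 1))\min_Xh$$
is a superlinear prevision with $N\ge G$ and $N(\mathbf 1)=1$. For real $t$ with $0\le t\le\min_Xh$, normalization of $F^+$ gives
$$G(h)+(1-G(\mathbf 1))t=G(h-t)+t\le F^+(h-t)+t=F^+(h).$$
Hence $N\le F^+$. By (F2) we may replace $G$ with a linear prevision between $N$ and $F^+$. ∎

The next lemma is in [GL24, Lemma 15.2 and Corollary 15.3]. We give a condensed proof.

**Lemma 7.6.** *Let $Y$ be $\odot$-consonant, coherent and weakly Hausdorff. If $\mathcal U$ and $\mathcal V$ are Scott-open in $\mathcal LY$, so is ${\uparrow}(\mathcal U+\mathcal V)$.*

*Proof.* Let $g\in\mathcal U$ and $h\in\mathcal V$. Use (F4) and raise the thresholds slightly. We obtain finitely many pairs $(Q_a,r_a)$ with $g\in[Q_a>r_a]$, such that $\mathcal U$ contains every element of $\mathcal LY$ that is at least $r_a$ on each $Q_a$. Choose pairs $(R_b,s_b)$ likewise for $h$ and $\mathcal V$. By coherence,
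$$\mathcal W=\bigcap_a[Q_a>r_a]\cap\bigcap_b[R_b>s_b]\cap\bigcap_{a,b}[Q_a\cap R_b>r_a+s_b]$$
is an open neighborhood of $g+h$.

Let $f\in\mathcal W$. Apply weak Hausdorffness to each pair $(a,b)$ and take finite intersections. This gives open sets $U_a\supseteq Q_a$ and $V_b\supseteq R_b$ such that $f>r_a$ on $U_a$, $f>s_b$ on $V_b$, and $f>r_a+s_b$ on $U_a\cap V_b$. Then $f\ge\max_ar_a\chi_{U_a}+\max_bs_b\chi_{V_b}$, so $f\in{\uparrow}(\mathcal U+\mathcal V)$. ∎

**Theorem 7.7.** *Let every $X_i$ be $\odot$-consonant and locally strongly sober. Under* (P) *or* (C′)*, $\mathcal P\ell^{cvx}\mathbf V_\bullet$ preserves the limit.*

*Proof.* Let $(L_j)$ be compatible convex lenses. In $\mathbf V_\bullet X=\lim\mathbf V_\bullet X_j$, put $L=\lim L_j=\lim{\uparrow}L_j\cap\lim cl(L_j)$. For $G_0\in{\uparrow}L_i$, apply Lemma 2.1 to the sets ${\uparrow}L_j$ and $cl(L_j)\cap(\mathbf Vp_{ij})^{-1}({\downarrow}G_0)$, for $j\sqsupseteq i$. It gives $G\in L$ with $p_i[G]\le G_0$. So $L$ is a convex lens and ${\uparrow}\mathbf Vp_i[L]={\uparrow}L_i$.

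The families $F_j^-=\min L_j$ and $F_j^+=\sup L_j$ are compatible. By (F3) and Lemma 7.2,
$$L_j=\{G\in\mathbf V_\bullet X_j\mid F_j^-\le G\le F_j^+\}.$$
To obtain $cl(\mathbf Vp_i[L])=cl(L_i)$, it suffices as before to prove (5) with $L$ in place of $A$.

Let $F_i^+(g)>1$. Lemma 7.4 gives a minorant $(M_j)$ with $M_i(g)>1$. In the manner of the representation of forks in [GL17], define
$$N_j(h)=\sup\{F_j^-(h')+M_j(h'')\mid h'+h''\le h\}.$$
We have $N_j\le F_j^+$, because $F_j^-(h')+F_j^+(h'')\le F_j^+(h'+h'')$. Directly from its definition, $N_j$ is superlinear, dominates $F_j^-$ and $M_j$, and satisfies $N_j(h)\le N_k(h\circ p_{jk})$.

It is also Scott-continuous. If $N_j(h)>r$, choose $h'+h''\le h$ and real numbers $s<F_j^-(h')$ and $s'<M_j(h'')$ with $s+s'\ge r$. By Lemma 7.6, ${\uparrow}(\{F_j^->s\}+\{M_j>s'\})$ is an open neighborhood of $h$, and $N_j>r$ on it.

So $(N_j)$ is a minorant. Lemma 7.3 gives a linear prevision $G$ with $F_j^-\le p_j[G]\le F_j^+$ for cofinally many $j$, and with $G(g\circ p_i)>1$. Evaluating at $\mathbf 1$ shows that $G\in\mathbf V_\bullet X$. Hence $G\in L$. ∎

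## 8. Conclusion

The conclusion of [GL24] expresses the wish for a general preservation theorem. Theorem 3.4 is one. By Theorem 5.2 and Proposition 5.3, the functors $\mathcal H$, $\mathbf V$, $\mathbb P_{\mathtt{DP}}$, $\mathbb P^\bullet_{\mathtt{AP}}$ and $\mathbb P_{\mathtt{ADP}}$ preserve exactly the same projective limits. Case (C) of Theorem 4.1 also answers the first open question of [GL24], on Hoare hyperspaces of LCS-complete spaces, positively.

We have neither used nor reproved the auxiliary results of [GL24, Section 12], which are of interest on their own. We leave open whether dense lifting alone implies preservation by $\mathcal H^{cvx}\mathbf V_\bullet$.

## References

- [BGJL] M. de Brecht, J. Goubault-Larrecq, X. Jia, Z. Lyu. Domain-complete and LCS-complete spaces. *Electron. Notes Theor. Comput. Sci.* 345 (2019), 3–35.
- [Bk] N. Bourbaki. *Topologie générale*, Chapter II, §3.
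- [Bo] S. Bochner. *Harmonic Analysis and the Theory of Probability*. University of California Press, 1955.
- [dB] M. de Brecht. Quasi-Polish spaces. *Ann. Pure Appl. Logic* 164 (2013), 356–381.
- [FK] K. Fujiwara, F. Kato. *Foundations of Rigid Geometry I*. EMS, 2018. arXiv:1308.4734.
- [G+] G. Gierz, K. H. Hofmann, K. Keimel, J. D. Lawson, M. Mislove, D. S. Scott. *Continuous Lattices and Domains*. Cambridge University Press, 2003.
- [GL17] J. Goubault-Larrecq. Isomorphism theorems between models of mixed choice. *Math. Structures Comput. Sci.* 27 (2017), and its errata.
- [GL21] J. Goubault-Larrecq. Products and projective limits of continuous valuations on $T_0$ spaces. *Math. Structures Comput. Sci.* 31 (2021). arXiv:1803.05259.
- [GL23] J. Goubault-Larrecq. On weakly Hausdorff spaces and locally strongly sober spaces. *Topology Proc.* 62 (2023).
- [GL24] J. Goubault-Larrecq. On the preservation of projective limits by functors of non-deterministic, probabilistic, and mixed choice. arXiv:2407.10235.
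- [GL24b] J. Goubault-Larrecq. A few projective classes of (non-Hausdorff) topological spaces. arXiv:2404.18614.
- [JT] A. Joyal, M. Tierney. An extension of the Galois theory of Grothendieck. *Mem. Amer. Math. Soc.* 309 (1984).
- [Ke] K. Keimel. Topological cones: functional analysis in a $T_0$-setting. *Semigroup Forum* 77 (2008), 109–142.
- [KLY] H. Kou, Z. Lyu, W. Yang. On the extended Hoare power spaces of LCS-complete and domain-complete spaces. arXiv:2612.09535.
- [Pr] Yu. V. Prokhorov. Convergence of random processes and limit theorems in probability theory. *Theory Probab. Appl.* 1 (1956), 157–214.
- [Ti] R. Tix. *Stetige Bewertungen auf topologischen Räumen*. Diplomarbeit, TH Darmstadt, 1995.
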